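\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Bandwidth Adaptive Exact Repair Along the Entire Storage--Bandwidth Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regenerating code is bandwidth adaptive if the number $d$ of helper nodes can be chosen separately for each repair. Optimal exact-repair codes of this kind have been known only at the minimum storage and minimum bandwidth points. We give explicit codes along the whole tradeoff, for every $n$, every $k$, and every set of repair degrees. At the largest degree they have the parameters of cascade codes, and with fewer helpers the download per helper is proportional to $1/(d-k+1)$. We prove that no linear code does better at the largest degree, and that a linear code which does equally well there cannot do better at any other degree. For arbitrary codes, linear or not, we determine exactly when the cut-set bound can be met for all the degrees at once.
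\end{abstract}

\section{Introduction}

A distributed storage system must keep its data available while individual nodes fail and are replaced. Two costs are involved: the redundancy which is stored, and the traffic which each replacement generates. Regenerating codes \cite{Dimakis} balance one against the other. A file of $F$ symbols is spread over $n$ nodes of $\alpha$ symbols each, any $k$ nodes determine the file, and a lost node is rebuilt by downloading $\beta$ symbols from each of $d$ helpers. These parameters obey the \emph{cut-set bound}
\begin{align}\label{eq_cutset}
F\le \sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{align}
The two ends of the resulting tradeoff are the minimum storage (MSR) and the minimum bandwidth (MBR) points. We consider \emph{exact repair}, where the new node must hold the same content as the lost one.

The number of nodes able to help changes with failures and with load. A code is called \emph{bandwidth adaptive} if each repair may use any degree $d$ from a set $D$, at a cost of $\beta(d)$ symbols per helper. One would like every $\beta(d)$ to be as small as in a code designed for that $d$ alone.

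If the new node may hold different content (functional repair), the adaptive tradeoff is known \cite{Aggarwal}. For exact repair at the MSR point, adaptivity was obtained asymptotically in \cite{Cadambe} and explicitly by Ye and Barg \cite{YeBarg}. Mahdaviani, Mohajer and Khisti \cite{MMK} achieved it with small $\alpha$ at low rates by extending the product matrix codes of \cite{PM}, and they treated the MBR point in \cite{BAER}. As they point out in \cite{MMK}, the problem had been studied only at these two extremes. To our knowledge this is still the case.

Between the extremes, exact repair is more costly than \eqref{eq_cutset} suggests even for a single $d$ \cite{Shah,Tian433,Sasidharan}. The best known single-degree codes are the cascade codes of Elyasi and Mohajer \cite{Cascade}, who conjectured that they are optimal. Duursma, Li and Wang \cite{Moulin} obtained the same parameters by multilinear algebra. Matching converses are available for $k=3$ \cite{Sasidharan} and for $k=d$, first for linear codes \cite{Sasidharan,EMT,Duursma} and recently for all codes \cite{TianKD}.

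In this work we construct bandwidth adaptive codes at every point of this tradeoff. The MSR rule that $(d-k+1)\beta(d)$ is independent of $d$ turns out to extend to the whole curve. We also show that this rule is the best possible for linear codes which are optimal at the largest degree, and we locate the exact point beyond which adaptivity has a price.

\section{Model and Main Results}

\subsection{Model}

Symbols belong to a finite field $\Fq$, and $[m]=\{1,\dots,m\}$. Throughout, $k\ge2$ and $D\subseteq\{k,\dots,n-1\}$ is nonempty. We write
\[
\bar d=\max D,\qquad r_d=d-k+1,\qquad r=r_{\bar d}.
\]

\begin{defn}[Bandwidth Adaptive Code]
A bandwidth adaptive code encodes a file in $\Fq^F$ into $n$ node contents in $\Fq^\alpha$, any $k$ of which determine the file. For every $d\in D$, every node $f$ and every set $\cH$ of $d$ other nodes, the content of $f$ can be computed from $\beta(d)$ symbols sent by each node of $\cH$. The code is \emph{linear} if all these maps are linear.
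\end{defn}

Placing codes side by side adds their parameters. This is called space sharing, and statements about $(\alpha,F,\beta)$ are understood up to a common scaling.

\begin{defn}[Cascade Parameters]
For a degree $d$ and a \emph{mode} $\mu\ge0$, define
\begin{align}\label{eq_series}
\sum_\mu\alpha_{\mu,d}\,t^\mu=\frac{(1+t)^k}{1-(d-k)t},\qquad
\sum_\mu\beta_{\mu,d}\,t^\mu=\frac{t(1+t)^{k-1}}{1-(d-k)t},\qquad
F_{\mu,d}=k\alpha_{\mu,d}-\binom{k}{\mu+1}.
\end{align}
The ratio $F_{\mu,d}/\alpha_{\mu,d}$ increases from $0$ to $k$ as $\mu$ goes from $0$ to $k$. For $0\le F\le k\alpha$, let $\beta_d^*(\alpha,F)$ be the function which equals $\beta_{\mu,d}$ at $(\alpha_{\mu,d},F_{\mu,d})$ and is linear on the cone between consecutive modes. We omit the subscript $d$ when $d=\bar d$.
\end{defn}

For $1\le\mu\le k$ these are the parameters of \cite{Cascade}. Mode $1$ is the MBR point, mode $k$ is the MSR point, and mode $0$ is unused storage. From \eqref{eq_series},
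\begin{align}\label{eq_identities}
\alpha_{\mu,d}-r_d\beta_{\mu,d}=\binom{k-1}{\mu},\qquad
\alpha_{\mu+1,d}=(d-k)\alpha_{\mu,d}+\binom{k}{\mu+1}.
\end{align}

\subsection{Main Results}

The main contribution is the following construction.

\begin{thm}\label{Thm_main}
Let $1\le\mu\le k$, let $L=\mathrm{lcm}\{r_d: d\in D,\ d<\bar d\}$ (with $L=1$ if $|D|=1$), and let $q\ge Ln$. There is an explicit linear bandwidth adaptive code with
\[
\alpha=L^n\alpha_\mu,\qquad F=L^nF_\mu,\qquad
\beta(d)=\frac{\bar d-k+1}{d-k+1}\,L^n\beta_\mu\quad\text{for all } d\in D.
\]
Hence, by space sharing, $\beta(d)=(r/r_d)\,\beta^*(\alpha,F)$ is achievable for all $d\in D$ at once, whenever $0\le F\le k\alpha$.
\end{thm}

The next theorem shows that this whole list of bandwidths is optimal.

\begin{thm}\label{Thm_linear}
There is a constant $C=C(k,\bar d)$ such that every linear bandwidth adaptive code satisfies
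\[
\beta(\bar d)\ge\beta^*,\qquad
r_d\,\beta(d)\ge r\beta^*-C\big(\beta(\bar d)-\beta^*\big)\quad\text{for all } d\in D,
\]
where $\beta^*=\beta^*(\alpha,F)$. In particular, if $\beta(\bar d)=\beta^*$ then $\beta(d)\ge (r/r_d)\beta^*$.
\end{thm}

The first inequality concerns one degree only, and is the linear case of the conjecture in \cite{Cascade}. The second is obtained from the slack in its proof. Together they also show that our codes minimize the expected repair traffic among linear codes whenever the degree $\bar d$ is used with probability close enough to one.

Whether every degree can have its own optimal bandwidth is decided by the condition
\begin{align}\label{eq_threshold}
k\alpha-F\le\frac{\alpha}{1+r+\cdots+r^{k-1}}.
\end{align}

\begin{cor}\label{Cor_price}
Let $|D|\ge2$ and $0<F\le k\alpha$. A linear code with $\beta(d)=\beta_d^*(\alpha,F)$ for all $d\in D$ exists if and only if \eqref{eq_threshold} holds.
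\end{cor}

If optimality is measured against the cut-set bound, linearity is not needed.

\begin{thm}\label{Thm_cutset}
Let $|D|\ge2$ and $0<F\le k\alpha$. A bandwidth adaptive code, linear or not, in which every $\beta(d)$ is the least value permitted by \eqref{eq_cutset} exists if and only if \eqref{eq_threshold} holds.
\end{thm}

Under functional repair the corresponding denominator is $1+r$ \cite{Aggarwal}. As an example, take $k=4$ and $D=\{4,5,6\}$. Mode $3$ gives $(\alpha,F)=(40,159)$ with bandwidths $39$, $19.5$, $13$, all on the cut-set bound. Mode $2$ gives $(18,68)$ with bandwidths $15$, $7.5$, $5$, while three separate codes would need $14$, $52/7$, $5$.

Section \ref{Sec_scheme} proves Theorem \ref{Thm_main}, and Section \ref{Sec_converse} proves the remaining statements.

\section{Coding Scheme}\label{Sec_scheme}

The parity checks are written in a graded algebra, in the spirit of the multilinear construction of \cite{Moulin}. Our algebra is a different one, the quadratic dual of the coordinate ring of a cone over a rational normal curve, and we prove the facts about it that we need. It is chosen so that, on any $d+1$ nodes, the code splits node by node into two parts. One part is a smaller code of the same mode, designed for $d$ helpers. The other part is repaired by the method of Ye and Barg \cite{YeBarg}, which adds copies of a code that differ in one evaluation point.

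\subsection{Coding for Storage}

For a graded space $X$, we write $X_m$ for its part of degree $m$ and $h_X(t)=\sum_m t^m\dim X_m$.

\begin{defn}[The Algebra $\mathcal A(n)$]
For $n>k$, let $A=\mathcal A(n)$ be the associative $\Fq$-algebra generated by $a_0,\dots,a_{n-1}$, graded by word length, with the following relations. Here $e(x)=\sum_{t<n}a_tx^t$, and the indeterminate $x$ commutes with everything.
\begin{enumerate}
\item Every coefficient of $e(x)^2$ is zero.
\item For $t>n-k$ and all $u$, we have $a_t^2=0$ and $a_ta_u=-a_ua_t$. These $k-1$ generators are called \emph{exterior}.
\end{enumerate}
For $k\le d<n$, let $B^d$ be the subalgebra generated by the last $d$ generators $a_{n-d},\dots,a_{n-1}$.
\end{defn}

Every linear functional $\partial$ on $A_1$ extends to a \emph{derivation} of $A$, by which we mean a linear map of degree $-1$ with
\[
\partial(ab)=\partial(a)\,b+(-1)^{\deg a}a\,\partial(b).
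\]
Indeed, each relation is a sum of terms $y^2$ and $yy'+y'y$ with $y,y'$ of degree one, and $\partial$ annihilates these in the free algebra. Expanding on a word shows that $\partial^2=0$ and that any two derivations anticommute.

\begin{lem}\label{Lem_algebra}
Let $\rho=n-k$. Then $h_A(t)=(1+t)^{k+1}/(1-(\rho-1)t)$. Moreover, for distinct $\lambda_1,\dots,\lambda_\rho\in\Fq$, the sum $e(\lambda_1)A+\cdots+e(\lambda_\rho)A$ is direct.
\end{lem}

\begin{proof}
Put $\bar e(x)=\sum_{t\le\rho}a_tx^t$. Let $Q$ be the algebra generated by $E=\mathrm{span}(a_0,\dots,a_\rho)$, whose relation space $T\subseteq E\otimes E$ is spanned by the $2\rho+1$ coefficients of $\bar e(x)^2$. The second group of relations gives $e(x)^2=\bar e(x)^2$. So $A$ is the skew tensor product of $Q$ with an exterior algebra on $k-1$ generators. In particular, $A$ is a free left $Q$-module and $h_A=(1+t)^{k-1}h_Q$.

The elements $b_p=\bar e(\lambda_p)$ and $a=a_\rho$ form a basis of $E$. With the Lagrange polynomials $\ell_p$,
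\[
\bar e(x)=\sum_p\ell_p(x)\,b_p+a\prod_p(x-\lambda_p).
\]
A polynomial of degree at most $2\rho$ is determined by its coefficient of $x^{2\rho}$ and its values and first derivatives at the $\lambda_p$. Hence $T$ is spanned by $a^2$, the $b_p^2$, and the $b_py_p+y_pb_p$, where $y_p$ is the derivative of $\bar e$ at $\lambda_p$. The coefficient of $a$ in $y_p$ is nonzero. In the lexicographic order with $a$ as the largest letter, the leading words of these relations are therefore $aa$, $b_pb_p$ and $ab_p$. Call a word \emph{normal} if it contains none of them. The normal words span $Q$.

Exactly $3\rho+1$ words of length three contain a leading word in both positions, namely $aaa$, $aab_p$, $ab_pb_p$ and $b_pb_pb_p$. With $v=\rho+1$, the number of normal words of length three is thus $v^3-2v(2\rho+1)+(3\rho+1)$. On the other hand,
\[
\dim Q_3=v^3-2v(2\rho+1)+\dim\big((T\otimes E)\cap(E\otimes T)\big).
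\]
The intersection contains the $3\rho+1$ coefficients of $\bar e(x)^{\otimes3}$, which are independent because they involve disjoint sets of words in the $a_t$. So the normal words of length three are independent. All overlap ambiguities have length three, and hence they are resolvable. By the diamond lemma \cite{Bergman}, the normal words form a basis of $Q$.

A normal word is a word in the $b_p$ without equal neighbours, optionally followed by $a$. This gives $h_Q=(1+t)^2/(1-(\rho-1)t)$. Also, $b_pQ$ is spanned by the normal words which begin with $b_p$. So $\sum_p b_pQ$ is direct, and by freeness so is $\sum_pb_pA$.

Finally, adding combinations of exterior generators to $a_0,\dots,a_\rho$ preserves the relations and defines an automorphism of $A$. By interpolation, one such automorphism sends every $b_p$ to $e(\lambda_p)$.
\end{proof}

The next lemma compares $A$ with the algebra of a system of $d+1$ nodes.

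\begin{lem}\label{Lem_projection}
Let $k\le d<n$. Let $A'=\mathcal A(d+1)$, with generators $a'_t$ and polynomial $e'(x)$, and let $B'$ be generated by $a'_1,\dots,a'_d$.
\begin{enumerate}
\item[(a)] For every $\lambda$, left multiplication by $e(\lambda)$ is injective on $B^d$.
\item[(b)] For every $y\in a_0'+B'_1$, each element of $A'$ is uniquely of the form $v+yu$ with $u,v\in B'$.
\item[(c)] Let $p(x)$ be monic of degree $n-d-1$. The rule $\pi(e(x))=p(x)e'(x)$ defines a homomorphism $\pi:A\to A'$ which maps $B^d$ isomorphically onto $B'$. Moreover, $\dim B^d_\mu=\alpha_{\mu,d}$ for all $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The derivation which is $1$ on $a_0$ and $0$ on the other generators sends $e(\lambda)c$ to $c$ for $c\in B^d$.

(b) The coefficients of $x^0,\dots,x^d$ in $e'(x)^2$ show that $a_0'^2=0$ and $a'_0a'_t+a'_ta'_0\in B'$ for $t\ge1$. Hence $A'=B'+a_0'B'=B'+yB'$. The derivation dual to $a_0'$ sends $v+yu$ to $u$, which proves uniqueness.

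(c) The element $\pi(a_t)$ is a combination of the $a'_u$ with $u\ge t-\deg p$. For $t\ge\deg p$, the coefficient of $a'_{t-\deg p}$ is $1$. So exterior generators go to combinations of exterior generators. Since also $\pi(e(x))^2=0$, the map $\pi$ is well defined, and by triangularity $\pi(B^d)=B'$. By (b) and Lemma \ref{Lem_algebra},
\[
h_{B'}(t)=\frac{h_{A'}(t)}{1+t}=\frac{(1+t)^k}{1-(d-k)t}.
\]
It remains to show that $\dim B^d_\mu\le\alpha_{\mu,d}$. The coefficients of $x^{2\rho},\dots,x^{2\rho-(d-k)}$ in $\bar e(x)^2$ give $a_\rho^2=0$. For $n-d\le t<\rho$, they also express $a_\rho a_t+a_ta_\rho$ through the $d-k$ letters $a_{n-d},\dots,a_{\rho-1}$. So $B^d$ is spanned by words in these letters followed by square-free increasing words in the $k$ letters $a_\rho,\dots,a_{n-1}$. There are $\alpha_{\mu,d}$ such products of degree $\mu$.
\end{proof}

We can now describe the code. Given distinct $\lambda_1,\dots,\lambda_n$, put $e_i=e(\lambda_i)$. A \emph{stripe} is a tuple
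\begin{align}\label{eq_stripe}
(c_1,\dots,c_n)\in\big(B^{\bar d}_\mu\big)^n\qquad\text{with}\qquad\sum_{i=1}^ne_ic_i=0,
\end{align}
and node $i$ stores $c_i$, which takes $\alpha_\mu$ symbols. The sum in \eqref{eq_stripe} lies in $\sum_{t<n-\bar d}a_tB^{\bar d}_\mu+B^{\bar d}_{\mu+1}$. By \eqref{eq_identities}, the space of stripes therefore has dimension at least
\[
n\alpha_\mu-(n-\bar d)\alpha_\mu-\alpha_{\mu+1}=F_\mu.
\]

Choose $Ln$ distinct field elements $\lambda_{i,u}$, for $i\in[n]$ and $u\in[L]$. The code consists of $L^n$ independent stripes, indexed by $w\in[L]^n$. Stripe $w$ uses the points $\lambda_i=\lambda_{i,w_i}$ and encodes $F_\mu$ source symbols. This gives the values of $\alpha$ and $F$ in Theorem \ref{Thm_main}.

\subsection{Data Reconstruction}

\begin{thm}\label{Thm_reconstruction}
Any $k$ nodes determine every stripe.
\end{thm}

\begin{proof}
Suppose a stripe vanishes on $k$ nodes. The remaining $n-k$ terms of \eqref{eq_stripe} are all zero by Lemma \ref{Lem_algebra}. By Lemma \ref{Lem_projection}(a), the stripe is zero.
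\end{proof}

\subsection{Bandwidth Adaptive Exact Repair}

\begin{thm}\label{Thm_repair}
For every $d\in D$, any node $f$ can be repaired from any set $\cH$ of $d$ helpers, each sending $L^n r\beta_\mu/r_d$ symbols.
\end{thm}

\begin{proof}
Let $\cM=[n]\setminus(\cH\cup\{f\})$ be the set of idle nodes, so that $|\cM|+r_d=n-k$. We first work within one stripe. Apply Lemma \ref{Lem_projection} with $p(x)=\prod_{m\in\cM}(x-\lambda_m)$, and put $e_i'=e'(\lambda_i)$. Then $\pi(e_m)=0$ for $m\in\cM$, while $\pi(e_i)$ is a nonzero multiple of $e'_i$ for $i\notin\cM$.

\emph{Step 1: Splitting the contents.} Let $i\notin\cM$. By Lemma \ref{Lem_projection}(b),(c), there is a unique $c_i^0\in B^d_\mu$ with $\pi(c_i)\in\pi(c_i^0)+e'_iB'$. The map $c_i\mapsto c_i^0$ is a linear projection of $B^{\bar d}_\mu$ onto $B^d_\mu$. So $c_i^1=c_i-c_i^0$ lies in its kernel, a space of dimension $\alpha_\mu-\alpha_{\mu,d}$ which depends only on $\lambda_i$ and on the points of $\cM$.

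Since $e_i'^2=0$, we have $\pi(e_ic_i)=\pi(e_ic_i^0)$. Call this element $y_i$. It lies in $e_i'A'_\mu$, and applying $\pi$ to \eqref{eq_stripe} gives
\begin{align}\label{eq_small}
y_f+\sum_{h\in\cH}y_h=0.
\end{align}

\emph{Step 2: Recovering $c_f^0$.} The $d+1$ elements $e'_i$, $i\notin\cM$, form a basis of $A'_1$. Let $\partial_i$ be the derivations given by the dual basis. Helper $h$ sends $\partial_fy_h$. Applying $\partial_f$ to $e'_fy_f=0$ gives $y_f=e'_f\partial_fy_f$, and so, by \eqref{eq_small},
\[
y_f=-e_f'\sum_{h\in\cH}\partial_fy_h.
\]
By Lemma \ref{Lem_projection}(b),(c), this determines $c_f^0$.

To find the size of the message, let $Z=\ker\partial_f$. We have $\partial_f^2=0$, and $a=\partial_f(e_f'a)$ for $a\in Z$. So $Z$ is also the image of $\partial_f$, and $h_Z=h_{A'}/(1+t)$. Left multiplication by $e'_h$ preserves $Z$ and has square zero. If $a\in Z$ and $e'_ha=0$, then $a=e'_h\partial_ha$ with $\partial_ha\in Z$. So on $Z$ its kernel equals its image, and
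\[
h_{e'_hZ}(t)=\frac{t}{1+t}\,h_Z(t)=\frac{t(1+t)^{k-1}}{1-(d-k)t}.
\]
The message $\partial_fy_h$ lies in the degree $\mu$ part of $e'_hZ$, and therefore takes $\beta_{\mu,d}$ symbols.

\emph{Step 3: The remainders satisfy a check of their own.} We claim that
\begin{align}\label{eq_remainder}
e_fc_f^1+\sum_{h\in\cH}e_hc_h^1\in\sum_{m\in\cM}e_mA.
\end{align}
By \eqref{eq_stripe}, it suffices to prove the same for $\sigma=\sum_{i\notin\cM}e_ic_i^0$. The elements $e_m$ for $m\in\cM$, together with $a_{|\cM|}$ and the $d$ generators of $B^d$, form a basis of $A_1$. Expanding each $e_i$ in this basis gives
\[
\sigma=\sum_{m\in\cM}e_mu_m+a_{|\cM|}u+v,\qquad u_m,u,v\in B^d.
\]
By \eqref{eq_small}, $0=\pi(\sigma)=\pi(a_{|\cM|})\pi(u)+\pi(v)$. Since $\pi(a_{|\cM|})\in a_0'+B_1'$, Lemma \ref{Lem_projection}(b) gives $\pi(u)=\pi(v)=0$. By Lemma \ref{Lem_projection}(c), $u=v=0$, which proves the claim.

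\emph{Step 4: Recovering $c_f^1$.} If $d=\bar d$, then $c^1_f=0$ and we are done. Otherwise $r_d$ divides $L$, and we partition the stripes into groups of $r_d$ whose indices differ only in $w_f$. Within a group, all points except that of node $f$ are fixed. So the remainders $c^1_{h,w}$ of helper $h$ lie in one common space, and $h$ sends their sum using $\alpha_\mu-\alpha_{\mu,d}$ symbols. Adding \eqref{eq_remainder} over the group, the decoder obtains
\[
\sum_{w}e(\lambda_{f,w_f})\,c^1_{f,w}\qquad\text{modulo}\qquad\sum_{m\in\cM}e_mA.
\]
This involves $r_d+|\cM|=n-k$ distinct points. By Lemma \ref{Lem_algebra} each term is determined, and by Lemma \ref{Lem_projection}(a) so is each $c^1_{f,w}$.

By \eqref{eq_identities}, the total sent by one helper for a group of $r_d$ stripes is
\[
r_d\beta_{\mu,d}+\alpha_\mu-\alpha_{\mu,d}=\alpha_\mu-\binom{k-1}{\mu}=r\beta_\mu.\qedhere
\]
\end{proof}

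Theorems \ref{Thm_reconstruction} and \ref{Thm_repair} prove Theorem \ref{Thm_main}.

\begin{rmrk}
The factor $L^n$ is of the same kind as in the adaptive MSR codes of \cite{YeBarg}, and it is used only in Step 4. For $D=\{k,\bar d\}$ we have $L=1$, so that a single stripe suffices.
\end{rmrk}

\section{Optimality of the Scheme}\label{Sec_converse}

In this section we write
\[
\beta=\beta(\bar d),\qquad \Delta=k\alpha-F,\qquad \epsilon=\alpha-r\beta.
\]
We keep only $\bar d+1$ nodes, and divide them into $K=[k]$ and a set $P$ of $r$ further nodes. As in \cite{Tian433}, we space share over all permutations of these nodes. Every permutation is then a symmetry of the code and of its degree $\bar d$ repair maps. All our inequalities are homogeneous, so nothing is lost.

\subsection{Linear Codes}

Extending the field if necessary, fix distinct scalars $z_1,\dots,z_k$. An \emph{arrangement} $\cV$ on $J\subseteq K$ is a vector space $V$ with subspaces $S_j$, $j\in J$. We write $\cV-i$ for the arrangement obtained by dropping $S_i$. For $m\ge0$, let
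\[
Z^m(\cV)=\{\phi\in V[x]:\ \deg\phi<|J|-m,\ \ \phi(z_j)\in S_j\text{ for all }j\in J\},\qquad g^m(\cV)=\dim Z^m(\cV).
\]
We use two elementary facts.
\begin{enumerate}
\item[(i)] Evaluation at $z_i$ on $Z^m(\cV)$ has rank $g^m(\cV)-g^m(\cV-i)$ if $i\in J$, and rank $g^m(\cV)-g^{m+1}(\cV)$ if $i\notin J$. This follows by dividing the elements of its kernel by $x-z_i$.
\item[(ii)] For $m\le|J|$, evaluation at all the points of $J$ identifies $Z^m(\cV)$ with the kernel of the map $\bigoplus_jS_j\to V^m$ given by the $m$ parity checks of a Reed--Solomon code. In particular, $g^m(\cV)\ge\sum_j\dim S_j-m\dim V$.
\end{enumerate}

\begin{lem}\label{Lem_levels}
There are integers $t_1,\dots,t_{\dim V}\ge0$, called the \emph{levels} of $\cV$, with $\sum_at_a=\sum_j\dim S_j$, such that for all $m\ge0$,
\begin{align}\label{eq_levels}
g^m(\cV)=\sum_a(t_a-m)^+,\qquad
\sum_{i\in J}\big(g^m(\cV)-g^m(\cV-i)\big)\ge\sum_{a:\,t_a>m}t_a.
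\end{align}
\end{lem}

\begin{proof}
Let $c=|J|$. The polynomials $\phi$ of any degree with $\phi(z_j)\in S_j$ for all $j$ form a free module of rank $\dim V$ over the polynomial ring. Take a basis $\phi_a$ of least total degree. Its leading coefficient vectors are independent, since a dependency would let us lower one of the degrees (see \cite{Forney}). Thus $\deg\sum_ap_a\phi_a=\max_a(\deg p_a+\deg\phi_a)$ for scalar polynomials $p_a$.

The module contains $\prod_j(x-z_j)V$, which has full rank, so $t_a=c-\deg\phi_a$ is nonnegative. The polynomials $x^u\phi_a$ with $0\le u<t_a-m$ form a basis of $Z^m(\cV)$. This proves the formula for $g^m$, and the case $m=0$ gives the sum of the levels.

Consider the matrix whose columns are the $\ell$ polynomials $\phi_a$ with $t_a>m$. It has a nonzero $\ell\times\ell$ minor, of degree at most $\sum_{t_a>m}(c-t_a)$. By (i), its rank at $z_i$ is $\ell_i=g^m(\cV)-g^m(\cV-i)$, so this minor vanishes at $z_i$ to order at least $\ell-\ell_i$. Hence $\sum_i(\ell-\ell_i)\le c\ell-\sum_{t_a>m}t_a$, as required.
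\end{proof}

For a function $\psi$ on the integers, we write $\langle\cV,\psi\rangle=\sum_a\psi(t_a)$.

\begin{proof}[Proof of Theorem \ref{Thm_linear}]
If $(\alpha,F)$ lies between modes $k-1$ and $k$, then $r\beta^*=\alpha-\Delta$ by \eqref{eq_identities}. Both claims then follow from \eqref{eq_cutset}, which gives $r_d\beta(d)\ge\alpha-\Delta$. For the other segments, fix $1\le\mu\le k-1$. We may assume $\beta\le\alpha$.

\emph{Step 1: Three arrangements.} Let $W_i$ be the $\alpha$-dimensional space of linear functionals on node $i$. Let $R\subseteq\bigoplus_iW_i$ be the space of parity checks, with projections $\pr_i$. The checks supported on $K$ form a subspace $N$ of dimension $\Delta$. Let $S_{ij}\subseteq W_i$ be a $\beta$-dimensional space containing what $i$ sends to $j$ in the degree $\bar d$ repair. This repair gives a subspace $R_j\subseteq R$ such that $\pr_j:R_j\to W_j$ is bijective and $\pr_iR_j\subseteq S_{ij}$ for $i\ne j$. Note that $\dim(N\cap R_j)\ge\epsilon$. For $p\in P$, define the arrangements
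\[
\cR=(R,(R_j)_{j\in K}),\qquad \cN=(N,(N\cap R_j)_{j\in K}),\qquad \cW=(W_p,(S_{pj})_{j\in K}).
\]
By symmetry, $\cW$ does not depend on $p$ up to isomorphism, and $(W_j,(S_{ji})_{i\in K\setminus j})$ is isomorphic to $\cW-j$.

\emph{Step 2: Three inequalities.} For $m\ge1$, the map $\pr_j$ sends $Z^m(\cR)$ into $Z^{m-1}(\cW-j)$. It is injective on the values at $z_j$, since these lie in $R_j$. By (i),
\begin{align}\label{eq_eta}
\eta_j^m:=\big[g^{m-1}(\cW-j)-g^m(\cW-j)\big]-\big[g^m(\cR)-g^m(\cR-j)\big]\ge0.
\end{align}

For $m\le k$, the map $\bigoplus_jR_j\to R^m$ in (ii) has rank $k\alpha-g^m(\cR)$. Projecting its image to the nodes of $P$ loses at most $m\Delta$ dimensions. On each of these $r$ nodes, the projection has dimension at most $k\beta-g^m(\cW)$. Hence
\begin{align}\label{eq_zeta}
\zeta^m:=g^m(\cR)-r\,g^m(\cW)-(k\epsilon-m\Delta)\ge0.
\end{align}

The third inequality brings in the other degrees. Let $Y\subseteq N$ be the space of values of $Z^{\mu-1}(\cN-j)$ at $z_j$. By (i) and (ii),
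\begin{align*}
\dim Y&=g^{\mu-1}(\cN-j)-g^\mu(\cN-j)\ge(k-1)\epsilon-(\mu-1)\Delta-g^\mu(\cR-j),\\
\dim\pr_jY&\le g^{\mu-1}(\cW-j)-g^\mu(\cW-j).
\end{align*}
Therefore
\[
\dim\pr_jN\le\dim\pr_jY+\Delta-\dim Y\le\epsilon+\eta_j^\mu+\zeta^\mu+r\,g^\mu(\cW).
\]
Now repair $j$ with degree $d$, using $K\setminus j$ and $r_d$ nodes of $P$. This gives an $\alpha$-dimensional space of checks on which $\pr_j$ is injective, and whose projection to $P$ has dimension at most $r_d\beta(d)$. So $\dim\pr_jN\ge\alpha-r_d\beta(d)$, and
\begin{align}\label{eq_link}
r\beta-r_d\beta(d)\le\eta_j^\mu+\zeta^\mu+r\,g^\mu(\cW).
\end{align}

\emph{Step 3: The weights.} Put $s=r-1$, $x_{-1}=0$, and $x_t=\beta_t/\binom{k-1}{t}$ for $0\le t\le k-1$. By \eqref{eq_series},
\begin{align}\label{eq_recursion}
x_t=\frac{t}{k-t}\,(1+s\,x_{t-1}).
\end{align}
The sequence $t/(k-t)$ is increasing and strictly convex, and a product of nonnegative nondecreasing convex sequences is convex. By induction, $x_0,\dots,x_{k-1}$ is increasing and strictly convex. (Since $k-F_t/\alpha_t=k/((t+1)(1+rx_t))$, this also confirms the ordering of the modes.)

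Let $\psi(t)=x_t$ for $-1\le t\le\mu$, and continue $\psi$ linearly with slope $x_\mu-x_{\mu-1}$. The increments $\Lambda_m=\psi(m)-\psi(m-1)$, $m\ge1$, are positive and nondecreasing. Let $\chi(t)=t\,\psi(t-1)$. Taking second differences gives
\[
\chi(t)=\sum_{m\ge1}\gamma_m(t-m)^+,\qquad \gamma_m=(m+1)\Lambda_m-(m-1)\Lambda_{m-1}>0.
\]
Let $\varphi(t)=\sum_{m=1}^\mu\gamma_m(t-m)^+$. Then $\varphi\le\chi$, with equality for $t\le\mu+1$. We claim that for some $\kappa>0$ and all $t\ge0$,
\begin{align}\label{eq_kappa}
(k-t)\psi(t)+\chi(t)-r\varphi(t)=t-\kappa\,(t-\mu)^+.
\end{align}
For $t\le\mu$ this is \eqref{eq_recursion}. For $t\ge\mu$ the left side equals $k\psi(t)-t\Lambda_\mu-r\varphi(t)$, which is affine in $t$. Its value at $\mu+1$ is $(k-\mu-1)\psi(\mu+1)-s(\mu+1)x_\mu$, and we need this to be less than $\mu+1$. That is clear if $\mu=k-1$. Otherwise it follows from $\psi(\mu+1)<x_{\mu+1}$ and \eqref{eq_recursion}.

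\emph{Step 4: Combining.} The first bracket in \eqref{eq_eta} counts the levels of $\cW-j$ which are at least $m$. Sum \eqref{eq_eta} over $j$, apply \eqref{eq_levels} to $\cR$, and sum over $m\ge1$ with weights $\Lambda_m$. This gives
\[
\langle\cR,\chi\rangle+\Lambda_\mu\sum_j\eta_j^\mu\le\sum_j\langle\cW-j,\psi\rangle.
\]
Next, we have
\[
\sum_j\langle\cW-j,\psi\rangle\le\big\langle\cW,\ (k-t)\psi(t)+t\psi(t-1)\big\rangle.
\]
Indeed, for the function $(t-m)^+$ in place of $\psi$ this is \eqref{eq_levels} applied to $\cW$, and $\psi$ is a nonnegative combination of these functions with $m\ge0$. Finally, summing \eqref{eq_zeta} over $1\le m\le\mu$ with weights $\gamma_m$ gives
\[
r\langle\cW,\varphi\rangle+\sum_{m=1}^\mu\gamma_m(k\epsilon-m\Delta)+\gamma_\mu\zeta^\mu\le\langle\cR,\varphi\rangle\le\langle\cR,\chi\rangle.
\]
We add these three inequalities and use \eqref{eq_kappa}. Since the levels of $\cW$ sum to $k\beta$, we obtain
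\begin{align}\label{eq_slack}
\Sigma_\mu:=k\beta-\sum_{m=1}^\mu\gamma_m(k\epsilon-m\Delta)\ \ge\ \Lambda_\mu\sum_j\eta_j^\mu+\gamma_\mu\zeta^\mu+\kappa\,g^\mu(\cW)\ \ge\ 0.
\end{align}

The quantity $\Sigma_\mu$ is a linear form in $(\alpha,\beta,F)$ with a positive coefficient of $\beta$. At a mode $\nu\in\{\mu-1,\mu\}$ we have $k\epsilon=(\nu+1)\Delta$. The sum in \eqref{eq_slack} then equals $\Delta\chi(\nu+1)=k\epsilon x_\nu=k\beta_\nu$, so $\Sigma_\mu=0$. Consequently, when $(\alpha,F)$ lies between these two modes, $\Sigma_\mu$ is a positive multiple of $\beta-\beta^*$. Thus $\beta\ge\beta^*$. Comparing \eqref{eq_link} with \eqref{eq_slack} gives $r\beta-r_d\beta(d)\le C(\beta-\beta^*)$, where $C$ depends only on $k$ and $\bar d$. Since $r\beta\ge r\beta^*$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_price}]
We have $\alpha_{k-1}=1+r+\cdots+r^{k-1}$ and $k\alpha_{k-1}-F_{k-1}=1$. So \eqref{eq_threshold} says that $(\alpha,F)$ lies between modes $k-1$ and $k$. There Theorem \ref{Thm_main} gives $r_d\beta(d)=\alpha-\Delta$, the least value permitted by \eqref{eq_cutset}. By Theorems \ref{Thm_main} and \ref{Thm_linear} for the single degree $d$, this value is $\beta_d^*$.

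Suppose that \eqref{eq_threshold} fails, and let $d<\bar d$. By Theorem \ref{Thm_linear}, it suffices to show that $r\beta^*/r_d>\beta^*_d$. The point $(\alpha,F,\beta^*)$ is a combination of two consecutive modes of degree $\bar d$. It gives positive weight to some mode at most $k-2$ and, as $F>0$, to some mode at least $1$. By \eqref{eq_identities}, the point $(\alpha,F,r\beta^*/r_d)$ is the same combination of modes of degree $d$, plus a positive multiple of the MSR point of degree $d$.

Every summand satisfies the degree $d$ inequalities $\Sigma_1,\dots,\Sigma_{k-1}\ge0$ and $\Delta\ge\epsilon$. The MSR point satisfies the first $k-1$ of them strictly, and a mode at most $k-2$ satisfies the last one strictly. So none is tight at $r\beta^*/r_d$, whereas one is tight at $\beta_d^*$.
\end{proof}

\subsection{Arbitrary Codes}

Let the file be uniformly distributed. Now $W_i$ denotes the random content of node $i$, and $S_{ij}$ its message to $j$ in the degree $\bar d$ repair. Entropies are in base $q$. The next proof resamples auxiliary variables from single nodes. This is the copy technique of \cite{ZY}, which Tian applied to regenerating codes with $k=d$ in \cite{TianKD}.

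\begin{lem}\label{Lem_nonlinear}
Every code satisfies $\ \beta\ge\sum_{c=2}^kr^{c-2}\big(c\,\epsilon-(c-1)\Delta\big)$.
\end{lem}

\begin{proof}
For fixed $F$, the right side is nonincreasing in $\alpha$ and in $\beta$. So we may take $\alpha=H(W_i)$ and $\beta=H(S_{ij})$. For a channel with input $W_i$, $i>c$, and output $Z$, define its \emph{$c$-score} as
\[
\sum_{j\le c}I(S_{ij};Z)-(c-1)I(W_i;Z).
\]
By symmetry, a score attained at one node $i>c$ is attained at all of them. A constant channel has $k$-score $0$, and every $1$-score is at most $\beta$. It is therefore enough to turn a $c$-score $\theta$, for $2\le c\le k$, into a $(c-1)$-score of at least $r\theta+c\epsilon-(c-1)\Delta$.

Apply channels of $c$-score $\theta$ independently to the nodes $p\in P$, with outputs $Z_p$. Put $V=(W_{c+1},\dots,W_k,(Z_p)_{p\in P})$, and define
\[
T=c\alpha-H(W_{[c]}\mid V),\qquad u_j=\alpha-H\big(W_j\mid (S_{ij})_{i\in[c]\setminus j},V\big)\quad(j\le c).
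\]
The variable $V$ reveals at most $(k-c)\alpha+\sum_pI(W_p;Z_p)$ about the file, and $(W_{[c]},V)$ determines the file. Hence $T\le\Delta+\sum_pI(W_p;Z_p)$. By exact repair, $\alpha-u_j\le\sum_pH(S_{pj}\mid Z_p)$, that is, $u_j\ge\epsilon+\sum_pI(S_{pj};Z_p)$. Thus
\begin{align}\label{eq_score}
\sum_{j\le c}u_j-(c-1)T\ge r\theta+c\epsilon-(c-1)\Delta.
\end{align}

Let $X=(W_{[c-1]},V)$ and $y=I(W_c;X)$. Then $u_c\le y$ and $H(W_{[c-1]}\mid V)=(c-1)\alpha-(T-y)$. For $j<c$, it follows that
\[
\alpha-u_j\ \ge\ H\big(W_j\mid W_{[c-1]\setminus j},V\big)-I(S_{cj};X)\ \ge\ \alpha-(T-y)-I(S_{cj};X).
\]
So the left side of \eqref{eq_score} is at most $\sum_{j<c}I(S_{cj};X)-(c-2)y$. This is the $(c-1)$-score of the channel given by the conditional law of $X$ given $W_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_cutset}]
Sufficiency was shown in the proof of Corollary \ref{Cor_price}. Conversely, suppose that every $\beta(d)$ is the least value permitted by \eqref{eq_cutset}. Then \eqref{eq_cutset} is an equality and $0<r_d\beta(d)\le\alpha$. We have $F=\sum_{i<k}H(W_{i+1}\mid W_{[i]})$, and each term is at most $\min\{\alpha,(d-i)\beta(d)\}$. So equality holds term by term, for every $d\in D$.

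Take $d<\bar d$ in $D$. The term $i=k-1$ gives $r_d\beta(d)=r\beta$, and hence $\beta(d)>\beta$. The term $i=k-2$ gives
\[
\min\{\alpha,\ r\beta+\beta\}=\min\{\alpha,\ r\beta+\beta(d)\},
\]
which forces $(r+1)\beta\ge\alpha$. Therefore $F=(k-1)\alpha+r\beta$, that is, $\epsilon=\Delta$. Lemma \ref{Lem_nonlinear} now gives $\beta\ge(1+r+\cdots+r^{k-2})\Delta$. Substituting in $\alpha=r\beta+\Delta$ yields \eqref{eq_threshold}.
\end{proof}

\section{Conclusion}

We constructed exact-repair codes which support any set of repair degrees at every point of the storage--bandwidth tradeoff. Among linear codes they are optimal at the largest degree and, subject to that, at every other degree. They meet the cut-set bound for all degrees in precisely the range where any code can. Three questions remain open: the full region obtained when bandwidth at the largest degree is given up in favour of smaller degrees, the adaptive bound of Theorem \ref{Thm_linear} for nonlinear codes, and the reduction of the factor $L^n$, as was done in \cite{MMK} for low-rate MSR codes.

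\end{document}
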